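\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{The exact spectrum of the fractional Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the fractional Brownian bridge are known up to the second asymptotic term. We solve its eigenproblem for every index and every Hurst exponent. All eigenvalues are simple, the $n$-th one is given by the unique root of a scalar equation built from an explicit convergent series, and the normalized eigenfunctions have an exact formula. This yields an asymptotic expansion of the eigenvalues to all orders. We also compute the constants in the exact $L^2$ small ball asymptotics of the fractional Brownian motion and of its bridge.
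\end{abstract}

\section{Introduction}

The Karhunen--Lo\`eve expansion of a centered Gaussian process on $[0,1]$ with covariance function $K$ is built from the solutions of the equation
\begin{equation}\label{eig}
\int_0^1K(s,t)\varphi(s)ds=\lambda\varphi(t),\qquad t\in[0,1].
\end{equation}
The eigenvalues also determine the law of the $L^2$ norm of the process. For the Brownian bridge, \eqref{eig} is a Sturm--Liouville problem, with solutions $(\pi n)^{-2}$ and $\sqrt2\sin\pi nt$. No such reduction is known for the fractional Brownian motion (fBm) $B^H$ and its bridge $\wt B^H$, whose covariance functions are
\[
K(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|s-t|^{2H}\big),\qquad \wt K(s,t)=K(s,t)-K(s,1)K(t,1),\qquad H\in(0,1).
\]

The leading term of the eigenvalues of $K$ was found by Bronski \cite{Br}. Chigansky and Kleptsyna \cite{ChK} obtained the second term and approximated the eigenfunctions, developing the method of Ukai \cite{U} (see also \cite{P}). Chigansky, Kleptsyna and Marushkevych \cite{CKM} carried these results over to the bridge by a rank one perturbation argument. Nazarov \cite{N} derived the two-term formula directly, for general boundary conditions, and \cite{FG} extends it to problems of higher order. For a different operator, the fractional Laplacian on an interval, Zhang \cite{Z} recently proved a three-term formula and an explicit representation of the eigenfunctions.

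Two terms determine the small ball probabilities only up to a multiplicative constant. This constant has remained unknown for $H\ne\frac12$, see \cite[Section 2.1]{ChK2} and the survey \cite{NP}. We are thus led to the following question:
\begin{quote}\em
Can the spectrum of the fractional Brownian bridge be described exactly, and can its asymptotics and the small ball constant be computed?
\end{quote}

We answer it affirmatively. As in \cite{U,ChK,N}, the problem is reduced to an integral equation on the half-line. In \cite{ChK,N} that equation is solved to the leading order for large frequencies. Here we show that it is contracting at \emph{every} frequency, control the phase of its solution down to frequency zero, and solve its high frequency limit in Bessel functions. The small ball constant is found by comparing Wiener--Hopf determinants through the Borodin--Okounkov identity, a device due to Basor and Widom \cite{BW}.

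\section{The main results}

Throughout the paper
\[
\alpha=H-\tfrac12,\qquad a=2H+1,\qquad \omega=\pi/a,\qquad \beta=\cot\omega,\qquad \kappa=\sin(\pi H)\Gamma(2H+1).
\]
We write the eigenvalues of $\wt K$, in decreasing order and with multiplicities, as $\wt\lambda_n=\kappa\wt\nu_n^{-a}$, and set
\[
N_n=\pi(n+1)-\frac{\pi\alpha}2-2\omega .
\]
In the notation of \cite{CKM}, $N_n=\pi n+\pi\wt\gamma_H$. The following known result will be used only to count the eigenvalues.

\begin{thm}[Theorem 2.2 in \cite{CKM}; see also \cite{N}]\label{known}
For each $H\in(0,1)$, $\wt\nu_n=N_n+O(n^{-1})$ as $n\to\infty$.
\end{thm}

For $s>0$ and $z\in\mathbb C\setminus(-\infty,0]$ define
\begin{gather*}
\theta(s)=\arg(s^a+e^{i\pi\alpha}),\qquad X(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{\theta(s)}{s+z}ds\Big),\\
h(s)=\frac{\sin(\pi\alpha)(1+s^2)s^{2\alpha}X(s)^2}{1+2s^a\cos\pi\alpha+s^{2a}},\qquad \rho(s)=\frac{s\,h(s)}{\pi(1+s^2)X(s)}.
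\end{gather*}
For $\nu\ge0$ let $\mu_\nu(ds)=\pi^{-1}h(s)e^{-\nu s}ds$ on $\R_+$ and
\[
(A_\nu f)(z)=\int_0^\infty\frac{f(s)}{s+z}\,\mu_\nu(ds).
\]
We will see that the norm of $A_\nu$ in $L^2(|\mu_\nu|)$ is at most $|\sin\pi\alpha|<1$. Hence, for $\nu>0$ and $\sigma=\pm1$, the equation
\begin{equation}\label{q}
q_\sigma(z)=\beta-z+\sigma(A_\nu q_\sigma)(z)
\end{equation}
has a unique solution $q_\sigma(z)=q_\sigma(z;\nu)$ in this space, the sum of its Neumann series. We will also see that $q_\sigma(-i;\nu)$ never vanishes and tends to $\beta+i$ as $\nu\to\infty$. Taking the continuous branch of its argument with the limit $\omega$, we put
\[
\Theta_\sigma(\nu)=\nu+\frac{\pi\alpha}2+2\arg q_\sigma(-i;\nu).
\]

\begin{thm}\label{exact}
Let $H\in(0,1)$, $n\ge1$ and $\sigma=(-1)^n$.

\medskip\noindent{\bf 1.} The eigenvalue $\wt\lambda_n$ is simple, and $\wt\nu_n$ is the unique positive root of the equation
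\begin{equation}\label{quant}
\Theta_\sigma(\nu)=\pi(n+1).
\end{equation}

\noindent{\bf 2.} With $\nu=\wt\nu_n$, we have $\Theta'_\sigma(\nu)>0$, and the normalized eigenfunction is
\begin{equation}\label{phi}
\wt\varphi_n(t)=\frac1{\sqrt{\Theta_\sigma'(\nu)}}\bigg[\sqrt2\sin\Big(\nu t+\frac{\pi n-\nu}2\Big)-\frac{\sqrt a}{|q_\sigma(-i)|}\int_0^\infty\rho(s)q_\sigma(s)\big(e^{-\nu ts}-\sigma e^{-\nu(1-t)s}\big)ds\bigg].
\end{equation}
\end{thm}

Below $\mathsf K_\lambda$ is the modified Bessel function of the second kind.

\begin{thm}\label{asym}
Let $\sigma=(-1)^n$, $N=N_n$ and $g=\alpha(\alpha+\sigma)$.

\medskip\noindent{\bf 1.} There is an absolute constant $C$ such that $|\wt\nu_n-N_n|\le C/n$ for all $n\ge1$ and all $H\in(0,1)$.

\medskip\noindent{\bf 2.} For each $H$ there are polynomials $c^\pm_{jk}$, $j,k\ge0$, such that for every $r>0$
\begin{equation}\label{full}
\wt\nu_n=N+\sum_{j+ka\le r}\frac{c^\sigma_{jk}(\log N)}{N^{1+j+ka}}+O(N^{-1-r}),\qquad n\to\infty .
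\end{equation}
For irrational $H$ these polynomials are constants. The expansion begins with
\begin{equation}\label{first}
\wt\nu_n=N-\frac{2g\cos^2\omega}N-\frac{g\,(2\beta^2-2+g\sin^2\omega)\sin2\omega}{N^2}+\frac{d_\sigma}{N^{1+a}}+O(N^{-3}),
\end{equation}
where $d_\sigma=2\sigma\pi^{-2}\cos^2\omega\,\tan(\pi\alpha)\cos(2\pi\alpha)\int_0^\infty v^{a+1}\mathsf K_{1/2+\sigma\alpha}(v/2)^2dv$.

\medskip\noindent{\bf 3.} Let $\pi\eta_H=\omega+\frac{\pi\alpha}4-\frac\pi2$. For each $H$, uniformly in $t\in[0,1]$,
\begin{equation}\label{phias}
\wt\varphi_n(t)=\sqrt2\sin(\wt\nu_nt+\pi\eta_H)+\sqrt a\int_0^\infty\rho(s)(s\sin\omega-\cos\omega)\big(e^{-\wt\nu_nts}-\sigma e^{-\wt\nu_n(1-t)s}\big)ds+O(n^{-1}).
\end{equation}
For $H\ne\frac12$ the uniform norm of the residual is of exact order $n^{-1}$.
\end{thm}

Finally, let $\mathsf G$ be the Barnes function and
\[
C_H=2^{-a^2/4}\,\frac{\mathsf G(\frac32-H)^2}{\mathsf G(2-2H)}\exp\int_0^\infty\Big(\frac{\sinh^2(t/2)}{\sinh^2(t/a)}-\frac{a^2}4\Big)\frac{dt}{t\sinh t}.
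\]

\begin{thm}\label{ball}
Let $H\in(0,1)$ and $\nu_\eps=\big(\kappa/(a\eps^2\sin\omega)\big)^{1/(2H)}$. As $\eps\to0$,
\begin{align*}
\P\big(\|B^H\|_{L^2(0,1)}\le\eps\big)&\sim\frac{a\sin\omega}{\sqrt{2\pi HC_H}}\;\nu_\eps^{-(1+\alpha^2)/2}\exp\Big(-\frac{H\nu_\eps}{a\sin\omega}\Big),\\
\P\big(\|\wt B^H\|_{L^2(0,1)}\le\eps\big)&\sim\frac1{\eps\sqrt{2H+1}}\;\P\big(\|B^H\|_{L^2(0,1)}\le\eps\big).
\end{align*}
\end{thm}

\begin{rem}\

\noindent{\bf a.} The coefficient of $N^{-1}$ in \eqref{first} depends on the parity of $n$ and vanishes only at $H=\frac12$. So the residual in Theorem \ref{known} is sharp. Since $d_\sigma\neq0$ for $H\in(0,\frac12)\setminus\{\frac14\}$, fractional powers do occur in \eqref{full}.

\smallskip\noindent{\bf b.} The eigenfunction approximation in \cite{CKM} has residual $O(n^{-1}\log n)$, and \eqref{phias} removes the logarithm. In the arXiv version of \cite{CKM} the boundary layer at $t=1$ contains only the term with $\cos\omega$. The term with $s\sin\omega$ is also needed, because the symmetry $\wt\varphi_n(1-t)=-\sigma\wt\varphi_n(t)$ makes the two layers mirror images.

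\smallskip\noindent{\bf c.} Since $C_{1/2}=\frac12$, Theorem \ref{ball} returns the classical expressions $\frac{4\eps}{\sqrt\pi}e^{-1/(8\eps^2)}$ and $\frac{2\sqrt2}{\sqrt\pi}e^{-1/(8\eps^2)}$ at $H=\frac12$.
\end{rem}

\section{Proof of Theorem \ref{exact}}

\subsection{A preview}

For $H=\frac12$ we have $h=0$, $q_\sigma(z)=-z$ and $\Theta_\sigma(\nu)=\nu+\pi$, so Theorems \ref{exact} and \ref{asym} reduce to the classical formulas. In this section and the next we assume $H\ne\frac12$.

After stretching the interval to $[0,\nu]$, we look for an eigenfunction $f$ such that the measure $m=\delta_0-\sigma\delta_\nu+f(x)dx$ has potential $\int K(x,y)m(dy)=\kappa f(x)$. The symbol of this equation is $|\xi|^{-a}-1$. The function $X$ factorizes the symbol once its two real zeros are removed, and $q_\sigma$ then produces a candidate for the Laplace transform of $m$. The candidate has poles at $\pm i$, which disappear when \eqref{quant} holds. A study of $\Theta_\sigma$ on the whole half-line shows that all eigenvalues arise in this way.

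We write $\wh f(z)=\int e^{-zx}f(x)dx$, and $[f](s)=f(-s-i0)-f(-s+i0)$ for the jump across the negative axis. Suppose $f$ is analytic off $(-\infty,0]$, tends to $1$ at infinity and is $O(|z|^{-c})$ at zero with $c<1$. Then Cauchy's formula reads
\begin{equation}\label{cauchy}
f(z)=1+\frac1{2\pi i}\int_0^\infty\frac{[f](s)}{s+z}ds .
\end{equation}

\subsection{The integral equation}

The factorization in the next lemma is, up to notation, that of \cite{ChK}. Let
\[
M(z)=\frac{z^2+(\mp iz)^{-2\alpha}}{1+z^2},\qquad \pm\Im z>0 .
\]

\begin{lem}\label{fact}
{\rm (i)} $X(z)X(-z)=M(z)$ for $z\notin\R$. Moreover, $X(1/z)=z^\alpha X(z)$, $X(i)=\sqrt{a/2}\,e^{-i\pi\alpha/4}$ and
\begin{equation}\label{jump}
[1/X](s)=-2i\,h(s)/X(s).
\end{equation}
{\rm (ii)} For some $c\in(0,1)$, $X(z)=1+\beta/z+O(|z|^{-1-c})$ as $z\to\infty$, uniformly in $|\arg z|<\pi$.

\noindent{\rm (iii)} The function $h$ has the sign of $\alpha$, is integrable, and extends to a bounded analytic function in a sector around $\R_+$. It satisfies $|h(s)|\le|\sin\pi\alpha|e^{3s}$. As $s\to0$ it has a complete asymptotic expansion in the terms $s^{j+ka}\log^ls$, without logarithms for irrational $H$, and
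\begin{equation}\label{hexp}
h(s)=\sin(\pi\alpha)\Big(1+2\beta s-\frac{\cos2\pi\alpha}{\cos\pi\alpha}s^a+O(s^2)\Big).
\end{equation}
\end{lem}

\begin{proof}
The function $M$ is analytic and has no zeros in the upper half-plane. It tends to $1$ at infinity and has a power singularity at zero. Its boundary values are
\[
M(s+i0)=\overline{M(-s+i0)}=\frac{s^{-2\alpha}(s^a+e^{i\pi\alpha})}{1+s^2},\qquad s>0.
\]
The Schwarz formula for $\log M$ gives the factorization. Now \eqref{jump} follows from $1/X(-z)=X(z)/M(z)$ and $h(s)=-X(s)^2\Im\big(1/M(s+i0)\big)$.

Since $\theta(s)=\Im\log(1+e^{i\pi\alpha}s^{-a})$,
\[
\int_0^\infty\theta(s)s^{\zeta-1}ds=\frac{\pi\sin(\pi\alpha\zeta/a)}{\zeta\sin(\pi\zeta/a)},\qquad 0<\Re\zeta<a .
\]
In particular $\int\theta=\pi\beta$, because $\pi\alpha/a=\pi/2-\omega$. By Mellin inversion,
\[
\log X(z)=\frac1{2\pi i}\int_{\Re\zeta=1/2}\frac{\pi\sin(\pi\alpha\zeta/a)}{\zeta\sin(\pi\zeta/a)\sin\pi\zeta}\,z^{-\zeta}d\zeta ,
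\]
and the integrand decays exponentially, uniformly in $|\arg z|\le\pi$. The fraction is even in $\zeta$, with principal part $\alpha/\zeta^2$ at zero. Moving the contour to $\Re\zeta=-\frac12$ gives $\log X(1/z)=\log X(z)+\alpha\log z$. Together with $|X(i)|^2=M(i)=a/2$, this determines $X(i)$.

Moving the contour to the right across the poles $\zeta=j$ and $\zeta=ka$ gives a complete expansion of $\log X$ at infinity. Logarithms come only from coinciding poles. This proves (ii) and shows that
\[
\log\big(s^\alpha X(s)\big)=\log X(1/s)=\beta s+\frac{s^a}{2\cos\pi\alpha}+O(s^2),\qquad s\to0.
\]
The expansion of $h$ follows, and $h(s)=O(s^{-a})$ at infinity. Finally, $\theta$ has the sign of $\alpha$, so $\log X(1/s)\le s\max(\beta,0)\le s$. The denominator of $h$ is at least $1$ and $1+s^2\le e^s$, which gives the bound on $|h|$.
\end{proof}

\begin{lem}\label{contr}
For all $\nu\ge0$, the norm of $A_\nu$ in $L^2(|\mu_\nu|)$ is at most $|\sin\pi\alpha|$.
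\end{lem}

\begin{proof}
We have $A_\nu=\pm LL^*$, where $L:L^2(\R_+)\to L^2(|\mu_\nu|)$ is the Laplace transform. So it suffices to prove that $|\int\wh f^2d\mu_0|\le|\sin\pi\alpha|\,\|f\|^2$ for real $f\in C_c^\infty(0,\infty)$.

The function $\phi(z)=X(z)/X(-z)$ is bounded, and $\phi(s+i0)-\phi(s-i0)=-2ih(s)$ by \eqref{jump}. Fold the imaginary axis onto $\R_+$. Since $\wh f^2$ has zero integral along that axis,
\[
\int\wh f^2d\mu_0=-\frac1{2\pi i}\int_{i\R}\big(\phi(z)-\cos\pi\alpha\big)\wh f(z)^2dz .
\]
As $|\theta|\le\pi|\alpha|$, we have $|\arg X|\le\pi|\alpha|/2$ on $i\R$. There $\phi=e^{2i\arg X}$, so $|\phi-\cos\pi\alpha|\le|\sin\pi\alpha|$. Plancherel's theorem completes the proof.
\end{proof}

Let $p_\sigma$ solve $p_\sigma=1+\sigma A_\nu p_\sigma$, and put $G_\sigma(\nu)=\sigma\int p_\sigma d\mu_\nu$. The terms of the Neumann series for $p_\sigma(-i)$ and $G_\sigma$ are multiple integrals, whose integrands are dominated by their moduli at $\nu=0$. By Lemma \ref{contr} these majorants are summable. Hence $p_\sigma(-i)$ and $G_\sigma$ are continuous in $\nu\in[0,\infty)$, analytic in $\Re\nu>0$, and tend to $1$ and $0$ as $\nu\to\infty$. Termwise differentiation gives
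\begin{equation}\label{Gprime}
G_\sigma'(\nu)=-\sigma\int s\,p_\sigma(s)^2\mu_\nu(ds).
\end{equation}

The next lemma rests on identities of the kind familiar from the theory of Krein systems \cite{D}.

\begin{lem}\label{phase}
For all $\nu>0$,
\begin{equation}\label{wr}
\Im\big(q_\sigma(-i)\overline{p_\sigma(-i)}\big)=1 .
\end{equation}
The functions $\Theta_\pm$ are well defined and smooth on $(0,\infty)$, extend continuously to $\nu=0$, and satisfy
\[
|\arg q_\sigma(-i)-\omega|<2\pi,\qquad |\Theta_+-\Theta_-|<\pi,\qquad \Theta_-(0)<2\pi .
\]
\end{lem}

\begin{proof}
Since $z/(s+z)=1-s/(s+z)$, we have $(I-\sigma A_\nu)(zp_{-\sigma})=z+G_{-\sigma}$. Therefore
\begin{equation}\label{qp}
q_\sigma(z)=-zp_{-\sigma}(z)+B_{-\sigma}\,p_\sigma(z),\qquad B_\sigma:=\beta+G_\sigma .
\end{equation}
This formula extends $q_\sigma(-i)$ continuously to $\nu=0$ and shows that it tends to $\beta+i$ as $\nu\to\infty$.

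Next, with $k(s)=(s+i)^{-1}+(s-i)^{-1}$, partial fractions give
\[
p_+(i)p_-(-i)+p_+(-i)p_-(i)=2+\int k\,(p_+-p_-)\,d\mu_\nu-\iint\frac{k(s)+k(t)}{s+t}p_+(s)p_-(t)\mu_\nu(ds)\mu_\nu(dt).
\]
The two integrals are equal, because $A_\nu p_+=p_+-1$ and $A_\nu p_-=1-p_-$. Thus, at $z=-i$ and for all $\nu\ge0$, we have $\Re(p_+\overline{p_-})=1$. By \eqref{qp} this implies \eqref{wr} and
\begin{equation}\label{qq}
\Re\big(q_+(-i)\overline{q_-(-i)}\big)=1+B_+B_- .
\end{equation}

For $\sigma=\operatorname{sign}\alpha$ the operator $\sigma A_\nu$ preserves positivity, so $\Re p_\sigma(-i)\ge1$. As $\Re(p_+\overline{p_-})>0$, neither of $p_\pm(-i)$ lies in $(-\infty,0]$. By \eqref{wr}, the continuous branch of the argument is therefore a sum of principal values,
\[
\arg q_\sigma(-i)=\arg p_\sigma(-i)+\arg\frac{q_\sigma(-i)}{p_\sigma(-i)},
\]
and the last term lies in $(0,\pi)$. This proves the first inequality.

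By \eqref{cauchy} and \eqref{jump}, $p_-=1/X$ at $\nu=0$. Then $\arg p_-(-i)=-\pi\alpha/4$, so $\Theta_-(0)<2\pi$. Comparing the terms of order $1/z$ at infinity also gives $G_-(0)=-\beta$.

By \eqref{Gprime}, $G_\sigma$ is monotone and has the sign of $\sigma\alpha$, while $\beta$ has the sign of $\alpha$. Hence $B_+$ has the sign of $\alpha$, and $B_-$ moves monotonically from $0$ to $\beta$. So \eqref{qq} is positive for all $\nu\ge0$. Since $\Theta_+-\Theta_-\to0$ at infinity, $|\Theta_+-\Theta_-|<\pi$ everywhere.
\end{proof}

\subsection{The eigenvalues}

The parameter $\gamma$ in the following construction is zero for eigenfunctions. Its other values will serve to compute the norms.

\begin{lem}\label{constr}
Let $\nu>0$, $\sigma=(-1)^n$, $\gamma\in\R$ and $\psi=q_\sigma+\gamma p_\sigma$. Suppose that
\begin{equation}\label{cond}
\Im\big(e^{i\chi}\psi(-i)\big)=0,\qquad \chi:=\tfrac12\big(\nu+\tfrac{\pi\alpha}2-\pi(n+1)\big).
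\end{equation}
Then the function
\begin{equation}\label{f}
f(x)=\Re\Big(\frac{\psi(-i)}{X(i)}e^{ix}\Big)+\int_0^\infty\rho(s)\psi(s)\big(e^{-sx}-\sigma e^{-s(\nu-x)}\big)ds,\qquad x\in[0,\nu],
\end{equation}
satisfies $f(0)=\gamma$ and $f(\nu-x)=-\sigma f(x)$. The measure $m=\delta_0-\sigma\delta_\nu+f(x)dx$ on $[0,\nu]$ has zero total mass, and
\begin{equation}\label{pot}
\int K(x,y)\,m(dy)=\kappa\big(f(x)-\gamma\big),\qquad x\in[0,\nu].
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\psi(z)=\beta+\gamma-z+O\big(\min(|z|^{-1/2},|z|^{-1})\big)
\]
in every sector $|\arg z|\le\pi-\eta$. The density $h(s)e^{-\nu s}\psi(s)$ is analytic in a sector around $\R_+$, so the ray of integration in $A_\nu\psi$ can be rotated. The estimate therefore holds up to the cut. Also $[\psi](s)=2i\sigma h(s)e^{-\nu s}\psi(s)$.

Define
\[
R(z)=\frac{\psi(-z)}{X(z)}+\sigma e^{-\nu z}\frac{\psi(z)}{X(-z)},\qquad z\notin\R .
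\]
By \eqref{jump}, the jumps of the two terms across $\R_+$ cancel. As $R(-z)=\sigma e^{\nu z}R(z)$, there is no jump across $\R_-$ either. Near zero $R=O(|z|^{\alpha-1/2})$ with $\alpha-\frac12>-1$, so $R$ is entire. Condition \eqref{cond} says that $R(\pm i)=0$. Hence the function
\[
\Phi(z):=\frac{zR(z)}{1+z^2}-1+\sigma e^{-\nu z}=W(z)-\sigma e^{-\nu z}W(-z),\qquad W(z):=\frac{z\psi(-z)}{(1+z^2)X(z)}-1,
\]
is entire, and $\Phi(z)=-\sigma e^{-\nu z}\Phi(-z)$. By Lemma \ref{fact}(ii), $W(z)=\gamma/z+O(|z|^{-1-c})$ at infinity.

Let $f_0$ be the linear function on $[0,\nu]$ with end values $\gamma$ and $-\sigma\gamma$. Then $\Phi-\wh f_0$ has the same symmetry as $\Phi$ and is $O(|z|^{-1-c})$ in $\Re z\ge0$. So it is the transform of a continuous function on $\R$ which vanishes outside $(0,\nu)$. Thus $\Phi=\wh f$, where $f$ is continuous on $[0,\nu]$, $f(0)=\gamma$ and $f(\nu-x)=-\sigma f(x)$.

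To find $f$, invert the transform along the imaginary axis, indented to the right of $\pm i$. Close the contour to the left for $W(z)$ and to the right for $e^{-\nu z}W(-z)$. The poles at $\pm i$ give the first term in \eqref{f}, and the jump $[W]=2\pi i\rho\psi$ gives the second.

We now have $\wh m(z)=zR(z)/(1+z^2)$, so $\wh m(0)=0$. By the spectral representation of the fBm,
\[
U(x):=\frac1\kappa\int K(x,y)m(dy)=\frac1{2\pi i}\int_{i\R}(e^{zx}-1)|z|^{-a}\wh m(z)dz .
\]
On the imaginary axis $|z|^{-a}-1=-z^{-2}(1+z^2)X(z)X(-z)$, and therefore
\[
|z|^{-a}\wh m(z)-\wh f(z)=V(-z)-\sigma e^{-\nu z}V(z),\qquad V(z):=1+\frac{X(z)\psi(z)}z .
\]
In the right half-plane $V$ is analytic, $O(|z|^{-1})$ at infinity and $O(|z|^{-3/2-\alpha})$ at zero, where $\frac32+\alpha<2$. For $x,x'\in(0,\nu)$, Jordan's lemma shows that $(e^{zx}-e^{zx'})V(-z)$ and $(e^{zx}-e^{zx'})e^{-\nu z}V(z)$ have zero integrals along $i\R$. Hence $U-f$ is constant. Since $U(0)=0$, this proves \eqref{pot}.
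\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{exact}]
Let $\nu>0$ be a root of \eqref{quant}. Then \eqref{cond} holds with $\gamma=0$. Taking $x=\nu$ in \eqref{pot} gives $\int_0^\nu K(\nu,y)f(y)dy=\sigma K(\nu,\nu)$. So $f\not\equiv0$, and \eqref{pot} becomes
\[
\int_0^\nu\Big(K(x,y)-\frac{K(x,\nu)K(\nu,y)}{K(\nu,\nu)}\Big)f(y)dy=\kappa f(x).
\]
By self-similarity, $f(\nu t)$ is an eigenfunction of $\wt K$ with eigenvalue $\kappa\nu^{-a}$. Distinct pairs $(n,\nu)$ give orthogonal eigenfunctions: either the eigenvalues differ, or the indices have opposite parity and the eigenfunctions have opposite symmetry.

By Lemma \ref{phase}, $\Theta_-(0)<2\pi$ and $\Theta_+(0)<3\pi$, while $\Theta_\pm\to\infty$. Hence \eqref{quant} has a positive root for each $n\ge1$. Every such root satisfies
\begin{equation}\label{fix}
\nu=N_n-2\big(\arg q_\sigma(-i;\nu)-\omega\big),
\end{equation}
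so it lies within $4\pi$ of $N_n$ and equals $N_n+o(1)$. For large $n$, all roots of the first $n$ equations thus lie below $N_n+1$. By Theorem \ref{known}, exactly $n$ of the numbers $\wt\nu_k$ lie there. It follows that each equation has exactly one root, and that these roots exhaust the spectrum, with multiplicities.

At the root of the $n$-th equation we have $\Theta_{-\sigma}<\pi(n+2)$, by Lemma \ref{phase}. So the root of the next equation is strictly larger. This identifies the $n$-th root with $\wt\nu_n$ and proves simplicity.
\end{proof}

\subsection{The eigenfunctions}

Put $\nu_0=\wt\nu_n$. At $\nu=\nu_0$ we have $e^{i\chi}q_\sigma(-i)=|q_\sigma(-i)|$, so \eqref{wr} gives $\Im(e^{i\chi}p_\sigma(-i))=-1/|q_\sigma(-i)|$. For $\nu$ near $\nu_0$, condition \eqref{cond} therefore holds with
\[
\gamma(\nu)=-\frac{|q_\sigma(-i)|\sin\frac12\big(\Theta_\sigma(\nu)-\pi(n+1)\big)}{\Im\big(e^{i\chi}p_\sigma(-i)\big)},\qquad\text{and}\qquad \gamma'(\nu_0)=\tfrac12|q_\sigma(-i)|^2\Theta_\sigma'(\nu_0).
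\]
Let $f_\nu$ be the corresponding function \eqref{f}. Put $u_\nu(t)=f_\nu(\nu t)$ and $m_\nu=\delta_0-\sigma\delta_1+\nu u_\nu(t)dt$. Then $m_\nu$ has zero mass and $\int K(t,s)m_\nu(ds)=\kappa\nu^{-2H}(u_\nu(t)-\gamma(\nu))$. Computing $\iint K\,dm_\nu dm_{\nu_0}$ in both orders gives
\[
\nu^{-2H}\big(2\gamma(\nu)+\nu_0\langle u_\nu,u_{\nu_0}\rangle\big)=\nu_0^{-2H}\nu\,\langle u_\nu,u_{\nu_0}\rangle .
\]
By \eqref{f} and dominated convergence, $u_\nu\to u_{\nu_0}$ in $L^2(0,1)$ as $\nu\to\nu_0$. Hence
\[
a\|u_{\nu_0}\|^2=2\gamma'(\nu_0)=|q_\sigma(-i)|^2\Theta'_\sigma(\nu_0).
\]
By \eqref{quant} and the value of $X(i)$, the first term in \eqref{f} at $\nu=\nu_0$ equals $-\sqrt{2/a}\,|q_\sigma(-i)|\sin\big(x+\frac12(\pi n-\nu_0)\big)$. So $-u_{\nu_0}/\|u_{\nu_0}\|$ is given by \eqref{phi}.\qed

\section{Proof of Theorem \ref{asym}}

\subsection{The limit equation}

For $j,k\ge0$ define
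\[
G_{jk}=\sigma\int s^j\,\big((I-\sigma A_\nu)^{-1}s^k\big)\mu_\nu(ds).
\]
These moments are symmetric in $j$ and $k$, and $G_{00}=G_\sigma$.

\begin{lem}\label{model}
Let $|\tau|<\frac12$ and $g_\tau=\tau(1+\tau)$. If $\sigma h$ is replaced by the constant $\sin\pi\tau$, then $p_\sigma(z)=\Pi_\tau(\nu z)$, where $\Pi_\tau(z)=\sqrt{z/\pi}\,e^{z/2}\mathsf K_{1/2+\tau}(z/2)$, and
\[
G_{00}=g_\tau\nu^{-1},\qquad G_{01}=\big(g_\tau-\tfrac12g_\tau^2\big)\nu^{-2}.
\]
\end{lem}

\begin{proof}
By scaling we may take $\nu=1$. By Hilbert's inequality the operator has norm at most $|\sin\pi\tau|$, so the solution is unique and is the sum of the Neumann series. Standard properties of Bessel functions \cite[Chapter 10]{DLMF} give $\Pi_\tau(z)=O(|z|^{-\tau})$ at zero and
\[
\Pi_\tau(z)=1+g_\tau z^{-1}-\big(g_\tau-\tfrac12g_\tau^2\big)z^{-2}+O(|z|^{-3})
\]
at infinity, uniformly in the cut plane. The identity $\mathsf K_\lambda(xe^{i\pi})+\mathsf K_\lambda(xe^{-i\pi})=2\cos(\pi\lambda)\mathsf K_\lambda(x)$ shows that $[\Pi_\tau](s)=2i\sin(\pi\tau)e^{-s}\Pi_\tau(s)$. So \eqref{cauchy} is the equation for $p_\sigma$. Expanding it at infinity gives the two moments.
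\end{proof}

\subsection{The eigenvalues}

\emph{1) The uniform bound.} Let $\nu\ge5$. By Lemma \ref{fact}(iii), $|\mu_\nu|(ds)\le\pi^{-1}|\sin\pi\alpha|e^{-(\nu-3)s}ds$. Compare the Neumann series for $q_\sigma(-i)$ and its $\nu$-derivative, term by term, with the series in Lemma \ref{model} for $\tau=|\alpha|$ and $\nu-3$. Using $|s-i|\ge1$ and $g_\tau\le\frac34$, we get
\[
|q_\sigma(-i)-\beta-i|\le\frac34\Big(\frac{|\beta|}{\nu-3}+\frac1{(\nu-3)^2}\Big),\qquad
|\partial_\nu q_\sigma(-i)|\le\frac34\Big(\frac{|\beta|}{(\nu-3)^2}+\frac2{(\nu-3)^3}\Big).
\]
Since $|\beta+i|\ge\max(|\beta|,1)$, it follows that
\begin{equation}\label{unif}
|\arg q_\sigma(-i)-\omega|\le C\nu^{-1},\qquad |\Theta'_\sigma(\nu)-1|\le C\nu^{-2},\qquad \nu\ge5,
\end{equation}
with an absolute constant $C$. For $\nu<5$ we use the first inequality of Lemma \ref{phase}. Then \eqref{fix} gives $|\wt\nu_n-N_n|\le C'/(1+\wt\nu_n)$ with an absolute $C'$. As $|N_n-\pi n|\le2\pi$, part 1 follows.

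\medskip\noindent\emph{2) The complete expansion.} Call a function of $\nu$ with values in a Banach space \emph{admissible} if, for every $r$, it equals a finite sum of terms $c\,\nu^{-j-ka}\log^l\nu$ up to $O(\nu^{-r})$. Here $j,k,l\ge0$, and $l=0$ when $j=k=0$ or $H$ is irrational. Admissibility is preserved by products and by maps which are analytic at the limit value.

Truncate the expansion of $h$ after the exponents not exceeding $r$. Since $h$ is bounded, the remainder is $O(s^r+s^{r+1})$ on all of $\R_+$. Hence $v\mapsto h(v/\nu)$ is admissible in the norm $\sup_v|y(v)|e^{-v/4}$, and so is $v\mapsto h(v/\nu)/(v/\nu-i)$. By Hilbert's inequality, the operator
\[
(\mathcal B[y]f)(u)=\frac1\pi\int_0^\infty\frac{y(v)e^{-v}f(v)}{u+v}dv
\]
has norm at most $\sup_v|y(v)|e^{-v/2}$ in $L^2(e^{-u}du)$. After the substitution $s=v/\nu$, the operator $A_\nu$ becomes $\mathcal B[h(\cdot/\nu)]$. This operator is admissible, and its limit $\mathcal B[\sin\pi\alpha]$ is a strict contraction. Therefore $q_\sigma(\cdot/\nu)$ is admissible in $L^2(e^{-u}du)$, and so is the number
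\[
\nu\big(q_\sigma(-i)-\beta-i\big)=\frac\sigma\pi\int_0^\infty\frac{h(v/\nu)}{v/\nu-i}\,q_\sigma(v/\nu)e^{-v}dv .
\]
Thus $\nu(\arg q_\sigma(-i)-\omega)$ is admissible. Substitute $\wt\nu_n=N+O(N^{-1})$ into a truncation of the right-hand side of \eqref{fix}, and repeat. Each step gains two orders of accuracy, which proves \eqref{full}.

\medskip\noindent\emph{3) The first coefficients.} Take $\tau=\sigma\alpha$, so that $g_\tau=g$. The same rescaling gives $G_{jk}=O(\nu^{-1-j-k})$ and $G_{01}=(g-\frac12g^2)\nu^{-2}+O(\nu^{-3})$. Further, $\nu G_{00}$ is an analytic functional of $y=h(\cdot/\nu)$. Its derivative at the constant $\sin\pi\alpha$ in the direction $\dot y$ is $\frac\sigma\pi\int\dot y(v)\Pi_\tau(v)^2e^{-v}dv$. Formula \eqref{Gprime}, applied in the setting of Lemma \ref{model}, gives $\frac{\sin\pi\tau}\pi\int v\,\Pi_\tau^2e^{-v}dv=g$. Hence, by \eqref{hexp},
\[
G_{00}=\frac g\nu+\frac{2\beta g}{\nu^2}-\frac{\cos2\pi\alpha}{\cos\pi\alpha}\,\frac{\sin\pi\tau}{\pi\nu^{1+a}}\int_0^\infty v^a\Pi_\tau(v)^2e^{-v}dv+O(\nu^{-3}).
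\]
Since $(s-i)^{-1}=i+s+O(s^2)$, equation \eqref{q} gives
\[
q_\sigma(-i)=\beta+i+i\beta G_{00}+(\beta-i)G_{01}+O(\nu^{-3}).
\]
Dividing by $\beta+i=e^{i\omega}/\sin\omega$ and taking the logarithm, we obtain
\[
\arg q_\sigma(-i)-\omega=G_{00}\cos^2\omega-\big(G_{01}+\tfrac12G_{00}^2\cos^2\omega\big)\sin2\omega+O(\nu^{-3}).
\]
Inserting this into \eqref{fix} yields \eqref{first}.

\subsection{The eigenfunctions}

Let $\nu=\wt\nu_n$. We have $|(A_\nu q_\sigma)(s)|\le s^{-1}\int|q_\sigma|\,d|\mu_\nu|\le C/(\nu s)$. The function $\rho$ is $O(s^{1+\alpha})$ at zero and $O(s^{-1-a})$ at infinity. So replacing $q_\sigma(s)$ by $\beta-s$ in \eqref{phi} costs $O(\nu^{-1})$, uniformly in $t$. Moreover,
\[
|q_\sigma(-i)|^{-1}=\sin\omega+O(\nu^{-1}),\qquad \tfrac12(\pi n-\nu)=\pi\eta_H+\tfrac12(N-\nu).
\]
Together with \eqref{unif}, this proves \eqref{phias}.

For $t\in[\frac13,\frac23]$ the integrals in \eqref{phi} and \eqref{phias} are $O(\nu^{-2-\alpha})$. By \eqref{unif} and \eqref{first}, the residual there equals $\sqrt2\,g\cos^2\omega\,\cos(\nu t+\pi\eta_H)/N+o(N^{-1})$. Its uniform norm is therefore of exact order $n^{-1}$.\qed

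\section{Proof of Theorem \ref{ball}}

Let $b=1/\sin\omega$. For a continuous kernel $k$, write $\det_\nu k$ for the Fredholm determinant of $I+k$ on $(0,\nu)$. If $\lambda_n$ are the eigenvalues of $K$, then by self-similarity
\[
\mathcal D(\nu):=\prod_n(1+\lambda_n\nu^a/\kappa)={\det}_\nu(K/\kappa).
\]
We also put $\wt{\mathcal D}(\nu)=\prod_n(1+\wt\lambda_n\nu^a/\kappa)$. Differentiating the Fredholm series and taking Schur complements gives the classical identity
\begin{equation}\label{schur}
\frac d{d\nu}{\det}_\nu k=k(\nu,\nu)\,{\det}_\nu\Big(k(x,y)-\frac{k(x,\nu)k(\nu,y)}{k(\nu,\nu)}\Big).
\end{equation}
In particular,
\begin{equation}\label{DD}
\wt{\mathcal D}(\nu)=\kappa\nu^{-2H}\mathcal D'(\nu).
\end{equation}

\subsection{The Fredholm determinant}

For an even function $w$ with $w-1\in L^1(\R)$, let $k_w(x)=\frac1{2\pi}\int(w(\xi)-1)e^{ix\xi}d\xi$ and $\Delta_\nu(w)=\det_\nu k_w(x-y)$. For a bounded function $f$ on $i\R$, let $\mathcal H_\nu[f]$ be the Hankel operator on $L^2(\R_+)$ with kernel $\frac1{2\pi i}\int_{i\R}f(z)e^{z(x+y+\nu)}dz$. Its norm is at most $\sup|f|$, and it vanishes if $f$ is bounded and analytic in the left half-plane. We use two known results.

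\medskip\noindent\emph{The Borodin--Okounkov identity} \cite{BC}. Suppose that $\log w\in L^1(\R)$ is the Fourier transform of a real even continuous function $\ell$ with $\int(1+|x|)|\ell(x)|dx<\infty$. Put $w_+(z)=\exp\int_0^\infty\ell(x)e^{-zx}dx$ and $(\ell_1,\ell_2)=\int_0^\infty x\ell_1(x)\ell_2(x)dx$. Then
\begin{equation}\label{BO}
\Delta_\nu(w)=e^{\nu\ell(0)+(\ell,\ell)}\det\Big(I-\mathcal H_\nu\big[w_+(-z)/w_+(z)\big]^2\Big).
\end{equation}

\noindent\emph{The Basor--Widom theorem} \cite{BW}, in the form recalled in \cite[Section 1]{BE}. Let $w_\delta(\xi)=(\xi^2+1)/(\xi^2+\delta^2)$. For $|\alpha|<\frac12$,
\begin{equation}\label{BWf}
\Delta_\nu(w_0^\alpha)\sim e^{\alpha\nu}\Big(\frac\nu2\Big)^{\alpha^2}\frac{\mathsf G(1-\alpha)^2}{\mathsf G(1-2\alpha)},\qquad\nu\to\infty .
\end{equation}

\begin{lem}\label{F}
$F(\nu):=\int_0^\nu\mathcal D(t)dt\sim C_H\,\nu^{\alpha^2}e^{b\nu}$ as $\nu\to\infty$.
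\end{lem}

\begin{proof}
\emph{1) Approximation by stationary kernels.} For $\delta,\eta\in(0,1)$ let
\[
w_*(\xi)=\frac{1+|\xi|^a}{(1+\xi^2)^{a/2}},\qquad w=w_\delta^\alpha w_\eta w_*=\frac{1+|\xi|^a}{(\xi^2+\delta^2)^\alpha(\xi^2+\eta^2)} .
\]
Below, $\lim$ means that first $\eta\to0$ and then $\delta\to0$, with $\nu$ fixed. As $\eta\to0$ we have $k_w(0)\sim\delta^{-2\alpha}/(2\eta)$. Since $|w-1|\le C(\xi^{-2}+|\xi|^{-a})$, dominated convergence gives
\[
\lim\big(k_w(0)-k_w(x)\big)=\frac1{2\pi}\int\frac{1-\cos x\xi}{|\xi|^a}d\xi=\frac{|x|^{2H}}{2\kappa},
\]
locally uniformly in $x$. By \eqref{schur} and reflection of the interval,
\[
\Delta_\nu(w)=1+k_w(0)\int_0^\nu{\det}_t\Big(k_w(x-y)-\frac{k_w(x)k_w(y)}{k_w(0)}\Big)dt .
\]
The last kernel tends uniformly to $K/\kappa$, and Fredholm determinants are continuous under uniform convergence of kernels. Also $k_{w_\delta^\alpha}\to k_{w_0^\alpha}$ uniformly. Therefore
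\begin{equation}\label{ratio}
\frac{F(\nu)}{\Delta_\nu(w_0^\alpha)}=\lim\,2\eta\,\delta^{2\alpha}\frac{\Delta_\nu(w)}{\Delta_\nu(w_\delta^\alpha)} .
\end{equation}
We apply \eqref{BO} to the numerator and the denominator on the right.

\medskip\noindent\emph{2) The exponential factors.} The function $\ell$ corresponding to $w_\delta$ is $\ell_\delta(x)=(e^{-\delta|x|}-e^{-|x|})/|x|$, and
\[
\ell_\delta(0)=1-\delta,\qquad(\ell_\delta,\ell_\eta)=\log\frac{(1+\delta)(1+\eta)}{2(\delta+\eta)} .
\]
For $w_*$ we have $x\ell_*(x)=-\frac1\pi\int_0^\infty\sin(x\xi)(\log w_*)'(\xi)d\xi$. Fubini's theorem then gives, for $-1<\Re\zeta<0$,
\[
\int_0^\infty x^{\zeta}\ell_*(x)dx=\Gamma(\zeta)\Big(\frac a2-\frac{\sin(\pi\zeta/2)}{\sin(\pi\zeta/a)}\Big).
\]
The right-hand side is analytic in $-1<\Re\zeta<a$ and decays exponentially along vertical lines. By Mellin inversion, $\int(1+|x|)|\ell_*|dx<\infty$. Moreover, $\int_0^\infty\ell_*=\frac12\log w_*(0)=0$ and $\ell_*(0)=\frac1{2\pi}\int\log w_*=b-a/2$.

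Put $S(t)=\sinh(t/2)/\sinh(t/a)$. The Mellin--Parseval formula and $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ give
\[
(\ell_*,\ell_*)=\int_0^\infty\frac{(S(t)-a/2)^2}{t\sinh t}dt,\qquad(\ell_0,\ell_*)=-\int_0^\infty e^{-x}\ell_*(x)dx=\int_0^\infty\frac{S(t)-a/2}{t\sinh t}dt .
\]
Since $w$ corresponds to $\alpha\ell_\delta+\ell_\eta+\ell_*$, the exponential factors in \eqref{BO}, together with $2\eta\delta^{2\alpha}$, contribute to \eqref{ratio} the limit
\begin{equation}\label{expf}
2^{-1-2\alpha}e^{(b-\alpha)\nu}e^{a(\ell_0,\ell_*)+(\ell_*,\ell_*)}=2^{-1-2\alpha}e^{(b-\alpha)\nu}\exp\int_0^\infty\frac{S(t)^2-a^2/4}{t\sinh t}dt .
\end{equation}

\noindent\emph{3) The Hankel determinants.} Let $u_\delta(z)=(\delta+z)/(\delta-z)$. The Hankel symbols for $w$ and $w_\delta^\alpha$ are $u_\eta u_\delta^\alpha v_1$ and $u_\delta^\alpha v_2$, where
\[
v_1(z)=u_1(z)^{-a/2}\,\frac{w_{*+}(-z)^2(1-z^2)^{a/2}}{1+(\mp iz)^a}\quad(\pm\Im z>0),\qquad v_2(z)=u_1(z)^{-\alpha}.
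\]
Consider the two sectors $\pi/2<|\arg z|\le3\pi/4$. There $u_\delta^{\pm1}$ are bounded uniformly in $\delta$. The functions $v_1,v_2$ are bounded and analytic, and equal $1+O(|z|)$ at zero. For any $f$ which is bounded and analytic in these sectors, the contour defining $\mathcal H_\nu[f]$ can be moved to the rays $\mathcal C=\{|\arg z|=3\pi/4\}$. The kernel $e^{z(x+y)}$ has trace norm $1/(2|\Re z|)$, so
\begin{equation}\label{tr}
\|\mathcal H_\nu[f]\|_1\le C\int_{\mathcal C}|f(z)|e^{\nu\Re z}\frac{|dz|}{|z|}.
\end{equation}

For fixed $\delta$ we have $u_\delta^\alpha v_j-1=O(|z|)$, so $\mathcal H_\nu[u_\delta^\alpha v_j]$ is of trace class. Since $\mathcal H_\nu[u_\eta]=0$, \eqref{tr} and dominated convergence give
\[
\mathcal H_\nu[u_\eta u_\delta^\alpha v_1]=\mathcal H_\nu[u_\eta(u_\delta^\alpha v_1-1)]\longrightarrow-\mathcal H_\nu[u_\delta^\alpha v_1],\qquad\eta\to0,
\]
in the trace norm. By \eqref{tr} again, $\|\mathcal H_\nu[u_\delta^\alpha v_j]-\mathcal H_\nu[u_\delta^\alpha]\|_1\le C/\nu$ for $j=1,2$, uniformly in $\delta$. As in Lemma \ref{contr}, $|u_\delta^\alpha-\cos\pi\alpha|\le|\sin\pi\alpha|$ on $i\R$, so $\|\mathcal H_\nu[u_\delta^\alpha]\|\le|\sin\pi\alpha|<1$.

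Thus, for large $\nu$, the two operators $\mathcal H_\nu[u_\delta^\alpha v_j]$ have norms bounded away from $1$ and differ by $O(\nu^{-1})$ in the trace norm. Hence
\[
\frac{\det\big(I-\mathcal H_\nu[u_\delta^\alpha v_1]^2\big)}{\det\big(I-\mathcal H_\nu[u_\delta^\alpha v_2]^2\big)}=1+O(\nu^{-1}),
\]
uniformly in $\delta$. So \eqref{ratio} equals \eqref{expf} times $1+O(\nu^{-1})$. The lemma follows from \eqref{BWf} and $1+2\alpha+\alpha^2=a^2/4$.
\end{proof}

\subsection{The small ball probabilities}

Since $\mathcal D$ is increasing, $F(\nu)/\nu\le\mathcal D(\nu)\le F(\nu+1)$, and so $\log\mathcal D\sim b\nu$. The function $\log\mathcal D$ is concave in the variable $\nu^a$. By the monotone density theorem \cite[Theorem 1.7.2]{BGT}, $\mathcal D'/\mathcal D\to b$. By l'H\^opital's rule, $\mathcal D/F\to b$ as well. Lemma \ref{F} and \eqref{DD} now give
\begin{equation}\label{Das}
\mathcal D(\nu)\sim bC_H\nu^{\alpha^2}e^{b\nu},\qquad\wt{\mathcal D}(\nu)\sim\kappa b^2C_H\nu^{\alpha^2-2H}e^{b\nu}.
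\end{equation}

Let $Y$ be either of the two processes, write its asymptotics in \eqref{Das} as $c\,\nu^pe^{b\nu}$, and put $\Lambda(u)=\log\mathbb Ee^{-u\|Y\|^2}$. Then, with $u=\nu^a/(2\kappa)$,
\[
\Lambda(u)=-\tfrac12\big(b\nu+p\log\nu+\log c\big)+o(1).
\]
We use Sytaya's theorem \cite{S} (see also \cite{L}). It states that, for a centered Gaussian vector of infinite rank in a Hilbert space,
\[
\P(\|Y\|\le\eps)\sim\big(2\pi u^2\Lambda''(u)\big)^{-1/2}e^{u\eps^2+\Lambda(u)},\qquad\eps\to0,
\]
where $u$ is the minimizer of $u\eps^2+\Lambda(u)$.

The functions $\Lambda'$ and $\Lambda''$ are monotone, so $u\Lambda'(u)\sim-b\nu/(2a)$ and $u^2\Lambda''(u)\sim bH\nu/a^2$. The minimizer therefore corresponds to some $\nu\sim\nu_\eps$. The leading part $\eps^2\nu^a/(2\kappa)-b\nu/2$ has minimum $-bH\nu_\eps/a$, attained at $\nu_\eps$. The remaining terms change by $o(1)$ between these two points. Consequently,
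\[
\P(\|Y\|\le\eps)\sim\frac a{\sqrt{2\pi bHc}}\;\nu_\eps^{-(1+p)/2}e^{-bH\nu_\eps/a}.
\]
Both assertions now follow from \eqref{Das} and the identity $\nu_\eps^H/\sqrt{\kappa b}=1/(\eps\sqrt a)$.\qed

\end{document}
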